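\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\tH}{t_{\mathrm{H}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A trace formula for non-reversible Markov chains}
\author{Claude}
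\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the eigenvalues of a finite irreducible Markov chain determine its distance to equilibrium, up to a delay of the order of Kemeny's constant $\K$. The total variation distance is one half of the local time average of $|\Tr P^n-1|$. No reversibility, monotonicity or diagonalizability is needed, and the constants are absolute. A second formula, valid also on denumerable spaces, uses only the eigenvalues near the unit circle and has delay $\tH\log \tH$, where $\tH$ is the hitting time of large sets. Both delays are of optimal order. A third formula gives the separation distance. We deduce that the separation mixing time of every finite ergodic skip-free chain is comparable to $\A=\sum_n|\Tr P^n-1|$. For all chains whose mixing time is much larger than $\K$, we obtain a necessary and sufficient spectral condition for total variation cutoff, which then occurs at time $\A/2$.
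\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X=(X_n)_{n\geq0}$ be an irreducible Markov chain with transition matrix $P$ and stationary distribution $\pi$, on a state space $E$ with at least two points. Unless stated otherwise, $E$ is finite. The total variation and separation distances to equilibrium are
\[
d(n)=\sup_x\|P^n(x,\cdot)-\pi\|_{TV},\qquad s(n)=\sup_{x,y}\Big(1-\frac{P^n(x,y)}{\pi(y)}\Big).
\]
The chain is \emph{upward skip-free} if $E=\{0,\dots,r\}$ and $P(x,y)=0$ for $y\geq x+2$. Summing over the eigenvalues of $P$ with their algebraic multiplicities, we put
\[
\tau_n=\Tr P^n=\sum_\lambda\lambda^n,\qquad \K=\sum_{\lambda\neq1}\frac1{1-\lambda},\qquad \A=\sum_{n\geq0}|\tau_n-1|.
\]
The number $\K$ is Kemeny's constant, the mean time needed to hit a state drawn from $\pi$.

This paper asks how much of $d$ and $s$ can be read from the eigenvalues when $X$ is not reversible.

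For a monotone birth-death chain started from an endpoint, Diaconis and Fill \cite{DF} expressed the separation distance through the eigenvalues alone. This led to the cutoff criterion of Diaconis and Saloff-Coste \cite{DSC}, whose total variation counterpart is due to Ding, Lubetzky and Peres \cite{DLP}. Fill \cite{Fill09} extended the formula to skip-free chains with a stochastically monotone time-reversal, and the separation cutoff of such chains was studied by Mao, Zhang and Zhang \cite{MZZ} and by Choi and Patie \cite[Theorem 8.1]{CP}. In these results on separation the mixing time is of order $\K$.

Choi and Patie \cite{CP,CP2} also proposed to study a non-reversible chain through its similarity orbit. Their convergence bound \cite[Theorem 7.1]{CP} requires similarity to a birth-death chain, and it contains $\min\pi$ and the condition number of the similarity. Miclo \cite{Miclo} and Miclo and Patie \cite{MP} compare isospectral chains by means of Markovian intertwinings, at a price that depends on the intertwining kernels. For a general chain, the absolute spectral gap $\gamma$ bounds the mixing time from below, see \cite{MT}. Upper bounds in terms of eigenvalues were given by Jerison \cite{Jer} and by Szehr, Reeb and Wolf \cite{SRW}, and a related bound on edge expansion by Mehta and Schulman \cite{MS}. These estimates do not determine the distance. Other general methods replace the eigenvalues by singular values or by functional inequalities, see \cite{Fill91,Chat,PeSa}. We know of no earlier spectral formula for the distance to equilibrium of an arbitrary chain.

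Our results are of three kinds.
\begin{enumerate}[a)]
\setlength\itemsep{.7em}
\item \textit{The trace formula}: For every chain and all integers $n\geq0$ and $W\geq1$, we prove that
\begin{equation}\label{eq:intro}
d(n+W-1)-\frac{15\K}{W}\;\leq\;\frac1{2W}\sum_{m=n}^{n+W-1}|\tau_m-1|\;\leq\; d(n)+\frac{2\K}{W}.
\end{equation}
The middle term and the errors depend only on the eigenvalues. Hence, on time scales larger than $\K$, isospectral chains have the same total variation profile, whatever their eigenvectors and Jordan blocks may be. In the same way $s(n)$ is given by $1-\inf_{m\geq n}\tau_m$, up to a delay of order $\K\log\K$.

\item \textit{Spectral expansion}: Kemeny's constant is at least $(|E|-1)/2$. The hitting time $\tH$ of sets of mass at least $1/2$ can be far smaller, and for lazy reversible chains it is comparable to the mixing time, by Peres and Sousi \cite{PS} and Oliveira \cite{Ol}. We show that every chain with $\tH<\infty$ has a spectral expansion, with uniformly bounded projections, over its eigenvalues within distance $c/\tH$ of the unit circle. This gives a version of \eqref{eq:intro} with delay of order $\tH\log\tH$ and no dependence on $|E|$.

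\item \textit{Mixing times and cutoff}: The sum $\A$ bounds the mixing times of every chain, up to an absolute constant. For every ergodic skip-free chain, with arbitrary complex eigenvalues, the separation mixing time lies between $\A/20$ and $124\A$. A family of chains with $\K=o(\tmix)$ has a total variation cutoff if and only if $\sum_{n\geq\A/2}|\tau_n-1|=o(\A)$.
\end{enumerate}

The formulas describe what happens after the hitting time scale. A lazy reversible chain has already mixed by then, so their content concerns chains with complex or negative eigenvalues. This restriction cannot be removed: we construct isospectral chains showing that neither $\K$ nor $\tH\log\tH$ can be replaced by a delay of smaller order, and that cutoff is not a spectral property when $\tmix$ is of order $\K$.

Section \ref{sec:prelim} collects notation and facts on hitting times. The trace formula is proved in Section \ref{sec:trace}, the spectral expansion in Section \ref{sec:exp}, and the formula for separation in Section \ref{sec:sep}. Section \ref{sec:cutoff} treats mixing times and cutoff, and Section \ref{sec:opt} the optimality of the delays.

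\section{Preliminaries}\label{sec:prelim}

\subsection{Distances to equilibrium}
The letters $C$ and $c$ denote positive absolute constants whose values may change. For a matrix $M$ indexed by $E$, we write $\|M\|=\sup_x\sum_y|M(x,y)|$ for its norm on $\ell^\infty(E)$. Let $\Pi(x,y)=\pi(y)$, and let $\widehat P(x,y)=\pi(y)P(y,x)/\pi(x)$ be the time-reversal, which has the same eigenvalues as $P$. Set
\[
d_x(n)=\|P^n(x,\cdot)-\pi\|_{TV},\qquad d_\pi(n)=\sum_x\pi(x)d_x(n),
\]
\[
\tmix=\min\{n;\ d(n)\leq1/4\},\qquad \tsep=\min\{n;\ s(n)\leq1/2\}.
\]
The distances are non-increasing in $n$, they satisfy $d_\pi\leq d\leq s$, and both $2d(n)=\|P^n-\Pi\|$ and $s(n)$ are submultiplicative, see \cite{LPW}. In particular,
\begin{equation}\label{eq:geom}
d(j\,\tmix)\leq2^{-j-1},\qquad s(j\,\tsep)\leq2^{-j},\qquad j\geq1.
\end{equation}
We write $\lambda_*=1-\gamma$ for the supremum of the moduli of the spectral values other than $1$. Two finite chains are \emph{isospectral} if their characteristic polynomials coincide, and a finite chain is \emph{ergodic} if it is irreducible and aperiodic.

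\subsection{The potential kernel and hitting times}
Let $T_B=\inf\{n\geq0;\ X_n\in B\}$ and $T_y=T_{\{y\}}$. We define
\[
H_y=\sup_x\E_x(T_y)\geq1,\qquad \tH=\sup\{\E_x(T_B);\ x\in E,\ \pi(B)\geq1/2\}\geq1.
\]
For finite $E$, the centered resolvent $\R=(I-P+\Pi)^{-1}-\Pi$ satisfies $(I-P)\R=I-\Pi$, and it equals $\sum_{n\geq0}(P^n-\Pi)$ when $X$ is ergodic. We use the classical identities \cite[Chapter 2]{AF}
\begin{equation}\label{eq:R}
\R(x,y)=\pi(y)\big(\E_\pi(T_y)-\E_x(T_y)\big),\qquad \K=\Tr\R=\sum_y\pi(y)\E_x(T_y),\qquad x\in E.
\end{equation}
Since $\Re\frac1{1-\lambda}\geq\frac12$ for $|\lambda|\leq1$, we have $\K\geq(|E|-1)/2$.

\begin{lemma}\label{lem:hit}
Let $E$ be finite. Then $\tH\leq2\K$ and $\sum_y\pi(y)H_y\leq2\K$. For every finite interval $J$ of non-negative integers and all $x,y\in E$,
\begin{equation}\label{eq:interval}
\Big|\sum_{m\in J}\big(P^m(x,y)-\pi(y)\big)\Big|\leq\pi(y)H_y,\qquad \Big|\sum_{m\in J}(\tau_m-1)\Big|\leq2\K.
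\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:R}, $\pi(B)\E_x(T_B)\leq\K$, which gives the first claim. Averaging $\E_x(T_y)\leq\E_x(T_z)+\E_z(T_y)$ over $z$ with law $\pi$ gives $H_y\leq\K+\E_\pi(T_y)$, and hence the second. If $J=\{a,\dots,b-1\}$, the first sum in \eqref{eq:interval} equals
\[
\big((P^a-P^b)\R\big)(x,y)=\pi(y)\,\E_x\big(\E_{X_b}(T_y)-\E_{X_a}(T_y)\big),
\]
which is at most $\pi(y)H_y$ in modulus. Summing over $x=y$ gives the last bound.
\end{proof}

\begin{lemma}\label{lem:ces}
Let $X$ be positive recurrent on a finite or denumerable space. For every integer $L\geq1$, we have $\|\frac1L\sum_{m<L}P^m-\Pi\|\leq4\tH/L$.
\end{lemma}
\begin{proof}
Assume $\tH<\infty$. Take $f$ real with $|f|\leq1$ and put $u=\sum_{m<L}(P^m-\Pi)f$. Then $u$ is bounded, $\pi u=0$ and $|u-Pu|\leq2$. Let $a$ be a median of $u$ under $\pi$. Optional stopping at the hitting times of $\{u\leq a\}$ and $\{u\geq a\}$ gives $|u-a|\leq2\tH$. As $\pi u=0$, it follows that $|u|\leq4\tH$.
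\end{proof}

\section{The trace formula}\label{sec:trace}

For integers $n\geq0$ and $W\geq1$, let
\[
\Delta_W(n)=\frac1{2W}\sum_{m=n}^{n+W-1}|\tau_m-1|.
\]
The main result of this section is a slightly stronger form of \eqref{eq:intro}.

\begin{theorem}\label{thm:trace}
For every finite irreducible chain and all $n\geq0$ and $W\geq1$,
\begin{equation}\label{eq:trace}
d(n+W-1)-\frac{15\K}W\leq\Delta_W(n)\leq d_\pi(n)+\frac{2\K}W\,d(n).
\end{equation}
Consequently, if $P$ and $Q$ are irreducible and isospectral, their distances satisfy
\begin{equation}\label{eq:iso}
d^P(n+W-1)\leq d^Q_\pi(n)+\frac{17\K}W.
\end{equation}
\end{theorem}

\begin{rk}
In \eqref{eq:iso} each chain is compared with its own stationary distribution. One may take for $Q$ any chain similar to $P$, for instance $\widehat P$. The choice $Q=P$ shows that the worst starting point lags behind a typical one by a time of order at most $\K$.
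\end{rk}

\begin{rk}
The lazy rotation of $\Z_N$, which moves by $0$ or $1$ with equal probabilities, is skip-free, with $\K=N-1$ and $\tmix$ of order $N^2$. Here $\tau_m$ is the density of $X_m$ at its starting point. During one revolution the whole density passes over that point, so a time average of $|\tau_m-1|$ is close to a space average. Theorem \ref{thm:trace} shows that this exchange of time and space needs no symmetry.
\end{rk}

\subsection{Proof of Theorem \ref{thm:trace}}
The main step is to cut one long loop out of a trajectory. The weights of the loops produce the trace, and what remains is a short trajectory with the same endpoints. Operations of this kind are familiar from loop-erasure \cite{Wilson} and from combinatorial proofs of matrix identities \cite{Zeil}.

Fix $n\geq0$ and $1\leq W\leq n+1$. Call $j\in\{0,\dots,W-1\}$ \emph{good} if the state $X_j$ is visited during the time interval $[n-W+1+j,\,n]$, and let $\mathcal N$ be the number of good indices.

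\begin{lemma}\label{lem:loop}
For all $x,y\in E$,
\[
\E_x\big(\mathcal N\1_{\{X_n=y\}}\big)\leq\sum_{m=0}^{W-1}\tau_{n-m}P^m(x,y).
\]
\end{lemma}
\begin{proof}
Given $j$, let $\ell\in[j,n]$ be the time of the last visit to $X_j$ up to time $n$, and put $m=j+n-\ell$. The loop between times $j$ and $\ell$ has length $n-m$, and $j$ is good exactly when $m\leq W-1$. Write
\[
e_i(v,y)=\P_v(X_1\neq v,\dots,X_i\neq v,\ X_i=y),\qquad e_0(v,y)=\1_{\{v=y\}}.
\]
The Markov property gives
\[
\P_x(j\text{ is good},\,X_n=y)=\sum_{m=j}^{W-1}\sum_{v\in E}P^j(x,v)\,P^{n-m}(v,v)\,e_{m-j}(v,y).
\]
We sum over $j$. For fixed $m$ and $v$, the last exit decomposition at $v$ reads
\[
\sum_{j=0}^mP^j(x,v)\,e_{m-j}(v,y)=\P_x(T_v\leq m,\,X_m=y)\leq P^m(x,y).
\]
The remaining sum over $v$ of $P^{n-m}(v,v)$ is $\tau_{n-m}$.
\end{proof}

\begin{lemma}\label{lem:good}
For every $x\in E$, we have $\E_x(W-\mathcal N)\leq12\K$.
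\end{lemma}
\begin{proof}
Let $\phi_v(i)=\max_u\P_u(T_v\geq i)$. This function of $i$ is non-increasing and submultiplicative, and $\phi_v(\lceil2H_v\rceil)\leq1/2$ by Markov's inequality. Hence
\[
\sum_{i\geq1}\phi_v(i)\leq2\lceil2H_v\rceil-1\leq5H_v.
\]
The interval $[n-W+1+j,\,n]$ contains $W-j$ integers and does not begin before $j$. By the Markov property at its left endpoint,
\[
\E_x(W-\mathcal N)\leq\sum_v\sum_{i=1}^WP^{W-i}(x,v)\,\phi_v(i).
\]
Since $\phi_v$ is non-increasing with values in $[0,1]$, summation by parts and \eqref{eq:interval} give
\[
\sum_{i=1}^W\big(P^{W-i}(x,v)-\pi(v)\big)\phi_v(i)\leq\pi(v)H_v.
\]
Therefore $\E_x(W-\mathcal N)\leq6\sum_v\pi(v)H_v\leq12\K$.
\end{proof}

We can now prove the first inequality in \eqref{eq:trace}. For $B\subseteq E$, the two lemmas give
\begin{align*}
W P^n(x,B)&\leq\sum_{m<W}\tau_{n-m}P^m(x,B)+12\K\\
&\leq\sum_{m<W}P^m(x,B)+\sum_{m<W}(\tau_{n-m}-1)_++12\K.
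\end{align*}
By Lemma \ref{lem:hit}, the first sum in the last line is at most $W\pi(B)+2\K$. As $u_+=(|u|+u)/2$, the second is at most $W\Delta_W(n-W+1)+\K$. Thus $d(n)\leq\Delta_W(n-W+1)+15\K/W$, and it remains to replace $n$ by $n+W-1$.

For the second inequality, let $\eps_m$ be the sign of $\tau_{n+m}-1$ and put $D=\frac1W\sum_{m<W}\eps_mP^m$. Then $|D(x,y)|\leq\pi(y)(1+H_y/W)$ by \eqref{eq:interval}. Since $\Tr(P^m(P^n-\Pi))=\tau_{n+m}-1$,
\[
2\Delta_W(n)=\sum_{x,y}D(x,y)\big(P^n(y,x)-\pi(x)\big)\leq2\sum_y\pi(y)\Big(1+\frac{H_y}W\Big)d_y(n).
\]
Lemma \ref{lem:hit} completes the proof of \eqref{eq:trace}. Finally, \eqref{eq:iso} holds because isospectral chains have the same $\Delta_W$ and the same $\K$. \qed

\section{Spectral expansion and hitting times of large sets}\label{sec:exp}

In this section $E$ is finite or denumerable and $X$ is positive recurrent with $\tH<\infty$. The spectrum is that of $P$ on $\ell^\infty(E)$. As this operator is the adjoint of $\mu\mapsto\mu P$ on $\ell^1(E)$, its resolvents and Riesz projections are given by matrices.

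\begin{theorem}\label{thm:exp}
There is an absolute constant $C_0\geq32$ with the following property. Let $L\geq C_0\tH$ be an integer, and let $\Sigma$ be the set of spectral values of $P$ with $|\lambda|^L>1/4$.
\begin{enumerate}
\item\label{it:exp} The set $\Sigma$ consists of at most $C\tH$ algebraically simple eigenvalues. Their Riesz projections satisfy $\|\Pi_\lambda\|\leq C$, and for all $n\geq0$,
\begin{equation}\label{eq:exp}
\Big\|P^n-\sum_{\lambda\in\Sigma}\lambda^n\Pi_\lambda\Big\|\leq CL^22^{-n/L}.
\end{equation}
\item\label{it:ff} Put $\sigma_m=\sum_{\lambda\in\Sigma}\lambda^m$, which is real. Let $S$ be the sum of $k\geq1$ independent uniform variables on $\{0,\dots,L-1\}$. For all $n\geq kL$,
\begin{equation}\label{eq:ff}
\big\|P^n-\E\big(\sigma_{n-S}P^S\big)\big\|\leq CL^22^{-k}.
\end{equation}
\item\label{it:tr} For all $n\geq kL$,
\begin{equation}\label{eq:trace2}
d(n+kL)-CL^22^{-k}\leq\tfrac12\E|\sigma_{n+S}-1|\leq d_\pi(n)+CL^22^{-k}.
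\end{equation}
\end{enumerate}
\end{theorem}

\begin{rk}
The qualitative form of item \eqref{it:exp} is classical. By the theorem of Niiro and Sawashima \cite{NS}, if the spectral radius of an irreducible positive operator is a pole of its resolvent, then the peripheral spectrum consists of simple poles. What we need here is an annulus of width $c/\tH$ together with absolute constants.
\end{rk}

Taking $L$ of order $\tH$ and $k$ of order $\log(\tH/\eps)$ gives the following.

\begin{corollary}\label{cor:exp}
Let $0<\eps\leq1/2$. If $P$ and $Q$ have the same spectrum and both satisfy $\tH\leq h$, then
\begin{equation}\label{eq:iso2}
d^P(n+W)\leq d^Q_\pi(n)+\eps\qquad\text{for all }n\geq0\text{ and }W\geq Ch\log(h/\eps).
\end{equation}
Moreover, $d(n)\leq C\tH^2\max(\lambda_*,e^{-c/\tH})^n$, and so $\tmix\leq C(\tH+\gamma^{-1})\log(2\tH)$.
\end{corollary}

The bound on $d(n)$ may be compared with \cite[Theorem 7.1]{CP}. It assumes no similarity, and its prefactor involves neither a condition number nor $\min\pi$.

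\subsection{Proof of Theorem \ref{thm:exp}\eqref{it:exp}}
We use two facts on an operator $B$ of Hilbert--Schmidt norm at most $1$ on a Hilbert space. First, by the inequality of Schur and Weyl, its eigenvalues, counted with algebraic multiplicity, satisfy $\sum|\mu|^2\leq1$. Second, if $\zeta$ is at distance at least $\delta>0$ from its spectrum, then
\begin{equation}\label{eq:carleman}
\|(\zeta-B)^{-1}\|_{op}\leq\delta^{-1}\exp\big(C(1+\delta^{-2})\big).
\end{equation}
This is a form of Carleman's inequality, see \cite{Band} or \cite[Chapter 6]{Gil}.

\begin{lemma}\label{lem:local}
There are absolute constants $c_1,C_1>0$ such that the following holds for each $\omega\in\mathbb C$ with $|\omega|=1$. There is a projection $\Gamma_\omega$ of rank at most one, commuting with $P$, with $\|\Gamma_\omega\|\leq C_1$. For $|z-\omega|\leq c_1/\tH$, the restriction of $z-P$ to $\ker\Gamma_\omega$ has an inverse of norm at most $C_1\tH$.
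\end{lemma}
\begin{proof}
Let $\eta\in(0,1)$ be an absolute constant to be fixed below. Put $\ell=\lceil4\tH/\eta\rceil$, $a(w)=\frac1\ell\sum_{m<\ell}w^m$ and $M=a(P/\omega)$. Then $|M(x,y)|\leq a(P)(x,y)$, and $\|a(P)-\Pi\|\leq\eta$ by Lemma \ref{lem:ces}. Reducing the modulus of $M(x,y)$ to $\pi(y)$ whenever it is larger, we get a matrix $B$ with
\[
|B(x,y)|\leq\pi(y),\qquad\|M-B\|\leq\eta.
\]
On $\ell^2(\pi)$, $B$ has Hilbert--Schmidt norm at most $1$. So at most one of its eigenvalues, counted with multiplicity, has modulus larger than $3/4$. It follows that one of the circles $|\zeta|=0.8$ and $|\zeta|=0.9$, say $\mathcal C$, is at distance at least $0.05$ from its spectrum. Now $B$ maps $\ell^2(\pi)$ into $\ell^\infty$ with norm at most $1$, and
\[
(\zeta-B)^{-1}=\zeta^{-1}\big(I+B(\zeta-B)^{-1}\big).
\]
Hence \eqref{eq:carleman} gives $\|(\zeta-B)^{-1}\|\leq C_2$ on $\ell^\infty$ for $\zeta\in\mathcal C$, where $C_2\geq1$ is absolute and does not depend on $\eta$.

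Choose $\eta=1/(2C_2)$ and let $B_t=B+t(M-B)$ for $t\in[0,1]$. On $\mathcal C$ we have $\|(\zeta-B_t)^{-1}\|\leq2C_2$. The projections
\[
I-\frac1{2\pi i}\oint_{\mathcal C}(\zeta-B_t)^{-1}d\zeta
\]
depend continuously on $t$, so they have the same rank. At $t=0$ this rank is at most one. We let $\Gamma_\omega$ be the projection at $t=1$. It commutes with $P$ and has norm at most $1+2C_2$.

If $|\zeta_0|\geq0.95$, then $\zeta_0-M$ is invertible on $\ker\Gamma_\omega$, with inverse
\[
\frac1{2\pi i}\oint_{\mathcal C}(\zeta_0-\zeta)^{-1}(\zeta-M)^{-1}d\zeta
\]
of norm at most $40C_2$. Let $|z-\omega|\leq1/(40\ell)$. Then $|(z/\omega)^m-1|\leq0.03$ for $m<\ell$, so we may take $\zeta_0=a(z/\omega)$. Moreover,
\[
\zeta_0-M=(z-P)V,\qquad V=\frac1\ell\sum_{m<\ell}\omega^{-m}\sum_{j<m}z^jP^{m-1-j},\qquad\|V\|\leq\ell.
\]
Thus $z-P$ has an inverse on $\ker\Gamma_\omega$ of norm at most $40C_2\ell$.
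\end{proof}

Put $\rho=2^{-1/L}$, so that $\Sigma$ is the part of the spectrum in $\{\rho^2<|z|\leq1\}$. We take $C_0$ so large that $1-\rho^2\leq c_1/(2\tH)$. Let $\lambda\in\Sigma$ and $\omega=\lambda/|\lambda|$. By Lemma \ref{lem:local}, $\Gamma_\omega$ has rank one, $P$ acts on its range as multiplication by $\lambda$, and no other spectral value lies within distance $c_1/\tH$ of $\omega$. Hence $\lambda$ is a simple eigenvalue and $\Pi_\lambda=\Gamma_\omega$. Also, the points $\lambda/|\lambda|$, $\lambda\in\Sigma$, are at mutual distance at least $c_1/(2\tH)$, so that $|\Sigma|\leq C\tH$.

Let $Z=I-\sum_{\lambda\in\Sigma}\Pi_\lambda$. Then $\|Z\|\leq C\tH$, and the spectral radius of $P$ on the range of $Z$ is at most $\rho^2$. With inverses taken on that range,
\[
P^nZ=\frac1{2\pi i}\oint_{|z|=\rho}z^n(z-P)^{-1}Z\,dz.
\]
For $|z|=\rho$, let $\omega=z/\rho$ and write $Z=Z(I-\Gamma_\omega)+Z\Gamma_\omega$. By Lemma \ref{lem:local}, the first term contributes at most $C\tH^2$ to $\|(z-P)^{-1}Z\|$. The second term vanishes unless the range of $\Gamma_\omega$ is spanned by an eigenvector with eigenvalue $\mu\notin\Sigma$. In that case $Z\Gamma_\omega=\Gamma_\omega$ and $|z-\mu|\geq\rho-\rho^2\geq1/(4L)$, so it contributes at most $4C_1L$. This proves \eqref{eq:exp}. \qed

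\subsection{Proof of Theorem \ref{thm:exp}\eqref{it:ff} and \eqref{it:tr}}
For $\lambda\in\Sigma$, let $M_\lambda=\frac1L\sum_{m<L}(P/\lambda)^m$. This operator is the identity on the range of $\Pi_\lambda$. On $\ker\Pi_\lambda$ it equals
\[
\frac\lambda L\big(I-(P/\lambda)^L\big)(\lambda-P)^{-1},
\]
which has norm at most $5C_1\tH/L$. For $C_0$ large enough, we therefore have $\|M_\lambda-\Pi_\lambda\|\leq1/2$. As $M_\lambda^k-\Pi_\lambda=(M_\lambda-\Pi_\lambda)^k$, this gives
\begin{equation}\label{eq:proj}
\big\|\E\big(\lambda^{-S}P^S\big)-\Pi_\lambda\big\|\leq2^{-k},\qquad\text{and in particular}\qquad\|\E(P^S)-\Pi\|\leq2^{-k}.
\end{equation}
Multiplying by $\lambda^n$, summing over $\Sigma$ and using \eqref{eq:exp}, we obtain \eqref{eq:ff}.

By \eqref{eq:ff} and \eqref{eq:proj}, for $n'\geq kL$,
\[
2d(n')\leq\big\|\E\big((\sigma_{n'-S}-1)P^S\big)\big\|+CL^22^{-k}\leq\E|\sigma_{n'-S}-1|+CL^22^{-k}.
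\]
Take $n'=n+k(L-1)$. Since $k(L-1)-S$ has the same law as $S$, this is the first inequality in \eqref{eq:trace2}.

For the second, let $G=\sum_{\lambda\in\Sigma\setminus\{1\}}\lambda^n\Pi_\lambda$ and $D=\E(\eps_SP^S)$, where $\eps_m$ is the sign of $\sigma_{n+m}-1$. Each $\Pi_\lambda$ has the form $f(x)\nu(y)$ with $\|f\|_\infty\|\nu\|_1\leq C_1$. So the traces below are absolutely convergent double sums, and
\[
\E|\sigma_{n+S}-1|=\Tr(DG).
\]
The entries of $D$ are bounded in modulus by those of $\E(P^S)$. By \eqref{eq:proj}, we can write $D=D_0+D_1$ with $|D_0(x,y)|\leq\pi(y)$ and $\|D_1\|\leq2^{-k}$. Then $|\Tr(D_1G)|\leq C_1|\Sigma|2^{-k}$, while \eqref{eq:exp} gives
\[
|\Tr(D_0G)|\leq\sum_y\pi(y)\sum_x|G(y,x)|\leq2d_\pi(n)+CL^22^{-k}.
\]
This completes the proof of Theorem \ref{thm:exp}. \qed

\section{The separation distance}\label{sec:sep}

We return to finite state spaces. For separation, the average of the traces is replaced by their infimum.

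\begin{theorem}\label{thm:sep}
For every finite irreducible chain, all $n\geq0$, $0<\eps\leq1/2$ and $W\geq C\K\log(2\K/\eps)$,
\[
s(n+W)-\eps\leq1-\inf_{m\geq n}\tau_m\leq s(n).
\]
\end{theorem}
\begin{proof}
Let $\theta=\inf_{m\geq n}\tau_m$, which lies in $[0,1]$ by \eqref{eq:interval}. Summing $P^m(x,x)\geq(1-s(m))\pi(x)$ over $x$ gives the second inequality.

For the first, take $L=\lceil2C_0\K\rceil$, so that $|E|\leq L$. By Lemma \ref{lem:hit}, Theorem \ref{thm:exp} applies with this $L$ to both $P$ and $\widehat P$. Fix $k\geq1$, put $\delta=L^32^{-k}$, and consider the real kernels
\[
q_m(x,y)=\frac{P^m(x,y)}{\pi(y)},\qquad g_m(x,y)=\sum_{\lambda\in\Sigma}\lambda^m\frac{\Pi_\lambda(x,y)}{\pi(y)}.
\]

We first bound $g_m$. Write $\Pi_\lambda(x,y)=f(x)f^*(y)\pi(y)$. For $m<L$ we have $|f|\leq4P^m|f|$. Averaging over $m$ and using Lemma \ref{lem:ces} with $L\geq32\tH$, we get $\|f\|_\infty\leq8\pi(|f|)$. The corresponding projection of $\widehat P$ has norm $\|f^*\|_\infty\pi(|f|)\leq C$. Hence $|g_m|\leq b$ for all $m$, where $b=CL$.

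Next we compare $g_m$ with $q_m$. Let $\tilde q_m=\min(q_m,b)$, so that $|\tilde q_m-g_m|\leq|q_m-g_m|$. For $m\geq kL$, \eqref{eq:exp} applied to $P$ and $\widehat P$ shows that every row and every column of $\tilde q_m-g_m$ has $\ell^1(\pi)$-norm at most $CL^22^{-k}$. So, for $m_1,m_2\geq kL$, the sum $\sum_z\tilde q_{m_1}(x,z)\tilde q_{m_2}(z,y)\pi(z)$ is within $C\delta$ of $g_{m_1+m_2}(x,y)$. It also lies between $0$ and $q_{m_1+m_2}(x,y)$. Therefore
\begin{equation}\label{eq:gq}
-C\delta\leq g_m\leq q_m+C\delta,\qquad m\geq2kL.
\end{equation}

Now multiply \eqref{eq:ff}, at time $n+2kL$, and the second bound in \eqref{eq:proj} on the right by the matrix $g_{2kL}$. As $P^jg_m=g_{j+m}$ and $\Pi g_m\equiv1$, we get, uniformly on $E\times E$,
\[
\big|g_{n+4kL}-\E(\sigma_{n+2kL-S}\,g_{2kL+S})\big|\leq C\delta,\qquad|\E(g_{2kL+S})-1|\leq C\delta.
\]
In the first bound $\sigma$ may be replaced by $\tau$, since $|\sigma_m-\tau_m|\leq L4^{-k}$ for $m\geq kL$. Finally, $0\leq\tau_{n+2kL-S}-\theta\leq L$, and \eqref{eq:gq} yields
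\[
q_{n+4kL}\geq\theta\,\E(g_{2kL+S})+\E\big((\tau_{n+2kL-S}-\theta)g_{2kL+S}\big)-C\delta\geq\theta-CL^42^{-k}.
\]
It remains to choose the least $k\geq1$ with $CL^42^{-k}\leq\eps$.
\end{proof}

\section{Mixing times and cutoff}\label{sec:cutoff}

In this section the chains are finite and ergodic, so that $\K=\sum_{n\geq0}(\tau_n-1)\leq\A<\infty$. For the skip-free chains considered in \cite{DSC,MZZ,CP}, the separation mixing time is of order $\K$. The next result shows that inserting absolute values in this series gives the answer for all skip-free chains.

\begin{theorem}\label{thm:mix}
\begin{enumerate}
\item Every finite ergodic chain satisfies
\[
\tmix\leq62\A,\qquad\tsep\leq124\A,\qquad\A\leq3\tmix+6\K.
\]
\item If the chain is also upward skip-free, then $\A/20\leq\tsep\leq124\A$.
\end{enumerate}
\end{theorem}

\begin{rk}
Up to an absolute factor, a skip-free chain is thus the slowest in separation among all chains with its eigenvalues. Among reversible chains, an exact extremal property of this kind was found by Brown \cite{Brown}.
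\end{rk}

\begin{proof}
Taking $n=0$ in \eqref{eq:trace} gives $d(W-1)\leq(\A/2+15\K)/W$. With $W=\lceil62\A\rceil$ we get $\tmix\leq62\A$. The same bound holds for $\widehat P$, whose distance we denote by $\widehat d$. With $q_n$ as in Section \ref{sec:sep}, and since $uv\geq u+v-1$ on $[0,1]^2$,
\[
q_{2n}(x,y)\geq\sum_z\min(q_n(x,z),1)\min(q_n(z,y),1)\,\pi(z)\geq1-d(n)-\widehat d(n).
\]
Hence $\tsep\leq124\A$. Next, by the second inequality in \eqref{eq:trace},
\[
\A=2W\sum_{j\geq0}\Delta_W(jW)\leq2(W+2\K)\sum_{j\geq0}d(jW).
\]
By \eqref{eq:geom}, the choice $W=\tmix$ gives $\A\leq3\tmix+6\K$, and the choice $W=\tsep$ gives
\begin{equation}\label{eq:Asep}
\A\leq4\tsep+8\K.
\end{equation}

If the chain is upward skip-free on $\{0,\dots,r\}$, then $\E_0(T_r)=\E_0(T_y)+\E_y(T_r)$ for every $y$. Averaging over $y$ and using \eqref{eq:R}, we find
\[
\K=-\frac{\R(0,r)}{\pi(r)}=\sum_{n\geq0}\big(1-q_n(0,r)\big)\leq\sum_{n\geq0}s(n)\leq2\tsep.
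\]
Together with \eqref{eq:Asep}, this gives $\A\leq20\tsep$.
\end{proof}

\subsection{Spectral criteria for cutoff}
Consider a sequence of finite ergodic chains, whose index we omit. It has a \emph{total variation cutoff} at time $t$ if $d(\lfloor at\rfloor)$ tends to $1$ for every fixed $a\in(0,1)$ and to $0$ for every fixed $a>1$. A \emph{separation cutoff} is defined in the same way with $s$. By Theorem \ref{thm:mix}, the condition $\K=o(\tmix)$ is equivalent to the spectral condition $\K=o(\A)$.

\begin{theorem}\label{thm:cutoff}
Suppose that $\K=o(\A)$.
\begin{enumerate}
\item\label{it:prof} Uniformly in $n\geq0$,
\[
\sum_{m\geq n}d(m)=\frac12\sum_{m\geq n}|\tau_m-1|+o(\A).
\]
\item\label{it:tv} There is a total variation cutoff if and only if
\begin{equation}\label{eq:crit}
\sum_{m\geq\A/2}|\tau_m-1|=o(\A).
\end{equation}
In that case the cutoff is at time $\A/2$.
\item\label{it:sc} If moreover $\K\log(2+\K)=o(\A)$, then there is a separation cutoff at time $t$ if and only if $\inf_{m\geq at}\tau_m$ tends to $0$ for every $a\in(0,1)$ and to $1$ for every $a>1$.
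\end{enumerate}
\end{theorem}

\begin{rk}
When the eigenvalues are non-negative, $\A=\K$ and the left side of \eqref{eq:crit} is $\sum_{\lambda\neq1}\lambda^{\lceil\K/2\rceil}/(1-\lambda)$. If $\K\to\infty$, then \eqref{eq:crit} is equivalent to $\gamma\K\to\infty$. So the same condition also expresses the separation cutoff criterion of \cite{DSC}, which concerns the scale $\K$. In the regime of Theorem \ref{thm:cutoff}, the product condition $\gamma\,\tmix\to\infty$ is not sufficient for cutoff, even for skip-free chains, see Section \ref{subsec:ex}.
\end{rk}

\begin{proof}
Let $U(n)=\sum_{m\geq n}d(m)$ and $F(n)=\frac12\sum_{m\geq n}|\tau_m-1|$. Note that $\A\to\infty$, as $\K\geq1/2$. By \eqref{eq:geom} and Theorem \ref{thm:mix}, $U(0)=O(\A)$, and $U(n)=o(\A)$ whenever $n/\A\to\infty$. Take $W=\lceil\sqrt{\K\A}\rceil$ and $J=\lceil(\A/\K)^{3/4}\rceil$. Since $F(n)=W\sum_{j\geq0}\Delta_W(n+jW)$ and $d$ is non-increasing, \eqref{eq:trace} gives
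\[
F(n)\leq\Big(1+\frac{2\K}W\Big)\big(W+U(n)\big).
\]
Keeping only the terms with $j<J$, it also gives
\[
F(n)\geq W\sum_{j=1}^Jd(n+jW)-15\K J\geq U(n)-W-U(JW)-15\K J.
\]
Here $\K=o(W)$, $W=o(\A)$, $\K J=o(\A)$ and $JW/\A\to\infty$. This proves item \eqref{it:prof}, and in particular $U(0)\sim\A/2$.

Suppose there is a cutoff at time $t$. Then $t\sim\tmix$, and dominated convergence, justified by \eqref{eq:geom}, gives $U(0)\sim t$ and $U(\lceil t\rceil)=o(t)$. Hence $t\sim\A/2$, and \eqref{eq:crit} follows from item \eqref{it:prof}. Conversely, \eqref{eq:crit} and item \eqref{it:prof} give
\[
\sum_{m\geq\A/2}d(m)=o(\A),\qquad\sum_{m<\A/2}(1-d(m))=o(\A).
\]
As $d$ is non-increasing, there is a cutoff at time $\A/2$.

Finally, by Theorem \ref{thm:sep}, either condition in item \eqref{it:sc} implies $\tsep\leq2t+o(\A)$. By \eqref{eq:Asep}, we then have $\A=O(t)$. For every fixed $\eps$ the delay in Theorem \ref{thm:sep} is therefore $o(t)$, and the two conditions are equivalent.
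\end{proof}

\subsection{An example}\label{subsec:ex}
Let $\xi$ be a random element of $\{0,\dots,N-1\}$ whose possible values generate $\Z_N$, and let $r=N-1+\max\xi$. Consider the skip-free chain that moves from $x$ to $x+1$ when $x<r$. From $r$, it jumps to $r+1-N$ with probability $1-\eta$ and to $r+1-N-\xi$ with probability $\eta$. Taking $x=0$ in \eqref{eq:R} shows that $\K\leq r$.

Modulo $N$, the quantity $X_n-n$ changes only at jumps of the second kind. Let $\eta\to0$ with the law of $\xi$ fixed. Then $d(\lfloor tN/\eta\rfloor)$ converges to the distance from uniformity, at time $t$, of the rate one random walk on $\Z_N$ with steps $\xi$. The non-zero eigenvalues solve $\lambda^N=1-\eta+\eta\E(\lambda^{-\xi})$, so $\gamma N/\eta$ converges to the spectral gap of that walk.

Let $N$ be a product of $j$ distinct primes larger than $j^2$, and view $\Z_N$ as the product of the corresponding cyclic groups. Fix $\alpha\in\{0,1\}$. With probability $\alpha/(j\log j)$, let $\xi$ be uniform on $\Z_N$. Otherwise, let it be uniform on a factor chosen uniformly at random. The rare uniform step is a device of Pak, see \cite[Chapter 18]{LPW}. The walk has gap at least $1/j$. Its distance from uniformity is, up to $1/j$, the probability that some coordinate has not been refreshed. At time $aj\log j$, with $a\neq1$, this tends to $e^{-\alpha a}\1_{\{a<1\}}$ as $j\to\infty$.

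Choosing $\eta$ small enough for each $j$, we obtain two families of skip-free chains with $\K=o(\tmix)$ and $\gamma\,\tmix\to\infty$. There is a cutoff for $\alpha=0$ and none for $\alpha=1$.

\section{Optimality of the delays}\label{sec:opt}

The first item below shows that the delay in \eqref{eq:iso} and the hypothesis $\K=o(\A)$ in Theorem \ref{thm:cutoff} are needed. The second shows that the logarithm in \eqref{eq:iso2} is needed. Both use isospectral chains, so they apply to every formula based on the eigenvalues alone.

\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item There are isospectral ergodic chains $P$ and $Q$ on $\{0,\dots,r\}$, with $P$ skip-free and $\K=r$, such that as $r\to\infty$, for $a>0$ and $a\neq1$,
\[
d^P(\lfloor ar\rfloor)\to\1_{\{a<1\}},\qquad d^Q(\lfloor ar\rfloor)\to e^{-a}\1_{\{a<1\}}.
\]
\item For every large odd $N$ there are isospectral ergodic chains $P$ and $Q$, both with $\tH\leq CN$, such that $d^Q(n)\leq e^{-n/(3N)}$ for all $n$, while $d^P_\pi(\lfloor cN\log N\rfloor)\to1$ as $N\to\infty$.
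\end{enumerate}
\end{proposition}
\begin{proof}
For the first item we use the reversed winning streak chain of \cite{LPW}. Put $\pi(0)=2^{-r}$ and $\pi(x)=2^{x-1-r}$ for $1\leq x\leq r$. Let $P(0,0)=P(0,1)=1/2$, $P(x,x+1)=1$ for $1\leq x<r$, and $P(r,\cdot)=\pi$. One checks directly that $\pi P=\pi$ and $P^r=\Pi$. So the eigenvalues are $1,0,\dots,0$, and $\K=r$. Starting from $1$ gives $d^P(n)\geq1-2^{n-r}$ for $n<r$. The chain $Q=(1-1/r)P+\Pi/r$ has the same eigenvalues, and $d^Q(n)=(1-1/r)^nd^P(n)$.

For the second item, let $\omega=e^{2\pi i/N}$. Choose a probability $\mu$ on $\Z_N$, supported on at most $C\log N$ points, such that $\mu_j=\sum_u\mu(u)\omega^{ju}$ has modulus at most $1/4$ for all $j\neq0$. By Hoeffding's inequality, the empirical law of a uniform sample has this property with high probability, see also \cite{AR}. Let $\Theta$ be the matrix of the shift $x\mapsto x+1$, let $M(x,y)=\mu(y-x)$, and let $F_j(x,y)=\omega^{j(x-y)}/N$ be the projection on the $j$-th character. With $\beta=1-1/N$ and $1\leq j\leq J=(N-1)/2$, define
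\begin{align*}
P_0&=\beta\Theta+\tfrac1NM,& P_j&=\beta\Theta+\tfrac1{2N}F_0,\\
Q_0&=\beta\Theta+\tfrac1NF_0,& Q_j&=P_j+\tfrac1N(\mu_jF_j+\mu_{-j}F_{-j}).
\end{align*}
These matrices are non-negative because $|\mu_j|\leq1/4$. The row sums equal $1$ for $P_0$ and $Q_0$, and $1-1/(2N)$ for the others.

On $\Z_N\times\{0,\dots,J\}$, let $P'$ have diagonal blocks $P_0,\dots,P_J$, the missing mass of each row being sent to a uniform point of block $0$. Define $Q'$ in the same way. Both matrices are block triangular. Their eigenvalues are the same, namely $1$, then $J$ copies of $1-1/(2N)$, and for each $j\neq0$ in $\Z_N$ one copy of $\beta\omega^j+\mu_j/N$ and $J$ copies of $\beta\omega^j$. Let $P$ and $Q$ follow $P'$ and $Q'$, except that with probability $N^{-2}$ at each step they restart from a uniform state. This multiplies the eigenvalues other than $1$ by $1-N^{-2}$, so $P$ and $Q$ are ergodic and isospectral.

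From every state, $Q$ jumps to a uniform point of block $0$ with probability at least $1/(3N)$. This gives the bound on $d^Q$, and $\tH\leq4\tmix\leq CN$ for $Q$.

The stationary law of $P$ is uniform on each block and gives mass $1-O(1/N)$ to block $0$. From any state, with probability at least $c$, the chain is in block $0$ at time $N$ and then performs $N$ consecutive shifts, which visit the whole block. Hence $\tH\leq CN$ for $P$.

Finally, start $P$ from $x$ in block $0$ and let $n=\lfloor\kappa N\log N\rfloor$. With probability tending to one, there is no restart before time $n$, and at most $2\kappa\log N$ steps are drawn from $\mu$. On this event $X_n$ is determined by the multiset of these steps. If $m$ is the size of the support of $\mu$ and $l=\lfloor2\kappa\log N\rfloor$, there are at most $\binom{m+l}{l}$ such multisets. This is at most $\sqrt N$ when $\kappa$ is a small absolute constant. Thus $d_x(n)\to1$ uniformly over block $0$, which completes the proof.
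\end{proof}

\end{document}
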